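\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\Sch{{\mathcal S}}
\def\O{{\mathcal O}}
\def\B{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\Q{{\mathcal Q}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Cascades of beams and instability for NLS]{Cascades of Gaussian beams
and infinite loss of regularity for NLS below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubic nonlinear Schr\"odinger equation on $\R^d$, $d\ge3$,
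exhibits norm inflation with infinite loss of regularity in $H^s$ for every
$s<0$. This range is optimal; the result was known for $s<-1/3$. The proof
chains arbitrarily many resonant interactions of Gaussian beams. We also obtain
the optimal range for the focusing cubic equation and for elliptic
Davey--Stewartson systems of focusing type in the plane, and the range
$s<-1/(4\nu)$ for nonlinearities of degree $2\nu+1\ge5$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $d\ge2$, $\nu\in\N^\star$ and $\lambda,\mu\in\R$. We consider
\begin{equation}\label{eq:gen}
i\d_t\psi+\frac12\Delta_\eta\psi=\lambda E\left(|\psi|^{2\nu}\right)\psi
+\mu|\psi|^{2\nu}\psi,\qquad
\Delta_\eta=\sum_{j=1}^d\eta_j\d_{x_j}^2,\quad\eta_j=\pm1,
\end{equation}
on $\R^d$, where $E$ is a Fourier multiplier with symbol $m$. Three models are
of interest:
\begin{itemize}
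\item[(NLS)] the nonlinear Schr\"odinger equation: $\lambda=0$, $\mu\ne0$, and
the signs $\eta_j$ are arbitrary;
\item[(DS)] the Davey--Stewartson system: $d=2$, $\nu=1$,
$m(\xi)=\xi_1^2/|\xi|^2$, with $\eta=(1,1)$ (elliptic case) or $\eta=(-1,1)$
(hyperbolic case);
\item[(DGP)] the dipolar Gross--Pitaevskii equation: $d=3$, $\nu=1$,
$\Delta_\eta=\Delta$, $m(\xi)=3\xi_3^2/|\xi|^2-1$.
\end{itemize}
By a solution we always mean a solution in $C([0,T];H^\infty)$.

\begin{definition}\label{def:loss}
Equation \eqref{eq:gen} has an \emph{infinite loss of regularity in $H^s$} if,
for every $\psi_0\in H^s(\R^d)$, there are $\varphi_n\in\Sch(\R^d)$ and
$t_n\to0^+$ such that the solution $\psi_n$ with data $\varphi_n$ exists on
$[0,t_n]$, and
\[
\|\varphi_n-\psi_0\|_{H^s}\to0,\qquad
\|\psi_n(t_n)\|_{H^\sigma}\to+\infty\quad\text{for all }\sigma\in\R.
\]
\end{definition}

The conservation of mass excludes this for $s\ge0$. Carles, Dumas and Sparber
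\cite{CDS12} discovered the phenomenon by means of weakly nonlinear geometric
optics. At $\psi_0=0$, they proved it for (NLS) when $s<-1/(2\nu+1)$, and for
(DS) with $\lambda+2\mu\neq0$ and (DGP) when $s\le-1/2$. They conjectured that
for (NLS) the condition $s<0$ suffices.

On the torus, the full range $s<0$ was obtained by Carles and Kappeler
\cite{CK17}. On $\R^d$, the threshold $-1/(2\nu+1)$ was recovered by Kishimoto
\cite{Ki19} with another method. It also appears in the extensions to other
spaces by Bhimani and Carles \cite{BC20}, and to general data by Bhimani and
Haque \cite{BH23}. To our knowledge it has not been improved. Weaker forms of
instability are known for all $s<0$: see \cite{Ki19,Oh17} for inflation of the
$H^s$ norm itself, and Wang \cite{Wa26} for blow-up of that norm for the cubic
equation on $\R^2$. These results do not need the mass to reach a
\emph{fixed} ball of frequencies. This is the difficulty on $\R^d$, where fast
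waves leave a bounded region before they have had much time to interact.

\subsection{Norm inflation}

The main result proves the conjecture for the cubic equation in dimension at
least three, whatever the signs of $\mu$ and of the $\eta_j$'s.

\begin{theorem}\label{theo:main}
Let $d\ge3$ and $\nu=1$. Then \emph{(NLS)} has an infinite loss of regularity
in $H^s$ if and only if $s<0$. More precisely, for every $s<0$ and all small
$\eps>0$, there is a solution $\psi^\eps$ on $[0,4\eps^4]$, with
$\psi^\eps(0)\in\Sch(\R^d)$, such that
\begin{equation}\label{eq:main}
\|\psi^\eps(0)\|_{H^s}\lesssim\eps,\qquad
\Big|\int_{\R^d}\psi^\eps(4\eps^4,x)\chi(x)\,dx\Big|\gtrsim\eps^{-3/2}
\end{equation}
as $\eps\to0$, for every fixed non-negative $\chi\in\Sch(\R^d)\setminus\{0\}$.
\end{theorem}

Thus the solutions are unbounded even as distributions, on every open set.
Simpler arguments give the next two results.

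\begin{theorem}\label{theo:2d}
The elliptic system \emph{(DS)} with $\min(\mu,\lambda+\mu)<0$ has an infinite
loss of regularity in $H^s(\R^2)$ if and only if $s<0$.
\end{theorem}

This covers the focusing cubic equation on $\R^2$. It also covers the elliptic
case $\lambda=-2\mu\ne0$, which is excluded in \cite{CDS12}.

\begin{theorem}\label{theo:nu}
There is an infinite loss of regularity in $H^s$ for all $s<-1/(4\nu)$ in each
of the following cases:
\begin{enumerate}
\item[(a)] \emph{(NLS)} with $d\ge2$ and $\nu\ge2$;
\item[(b)] the hyperbolic system \emph{(DS)} with $\lambda+2\mu\ne0$, including
the cubic hyperbolic \emph{(NLS)} on $\R^2$;
\item[(c)] \emph{(DGP)} with $(\lambda,\mu)\neq(0,0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not settle the conjecture in full. In the cases of
Theorem~\ref{theo:nu} not covered by Theorem~\ref{theo:main}, the range
$-1/(4\nu)\le s<0$ is left open. We obtain nothing new for the elliptic system
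(DS) with $\min(\mu,\lambda+\mu)\ge0$, in particular for the defocusing cubic
equation on $\R^2$, nor for the hyperbolic system with $\lambda+2\mu=0$.
\end{remark}

\subsection{Scheme of the proof of Theorem~\ref{theo:main}}

A packet of mass $\eps^{-4}$ in a box of sides $\ell_j$ has a nonlinear time
scale $\tau=\eps^4\prod\ell_j$. It can be created, with little loss, by three
resonant packets of the same shape crossing the box at speeds of order
$\ell_j/\tau$. This is the interaction used in \cite{CDS12}. We give these
three packets quadratic phases, so that each of them was, at an earlier time,
thinner by a factor $\eps$ in \emph{one} direction. The density of a packet
spreading in one direction decays like $1/t$, so its cubic self-interaction is
only logarithmic. The thin packets have a shorter time scale $\eps\tau$, and are
in turn created by faster ones. With three directions available, we never need
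to compress the same one twice in a row, and diffraction remains negligible.
After $k$ generations the frequency exceeds $\eps^{-k/2}$, while the total loss
in amplitude can be kept below $\eps^{-1/2}$.

The frames of Section~\ref{sec:beams} are classical (lens transform, Gaussian
wave packets; see e.g. \cite{Ha80}). Generations of resonant rectangles were
used on the torus, for the direct cascade, in \cite{CKSTT}. Quadratic phases are
used in \cite{Wa26} to disperse three packets before a single interaction, and
sums of distant translates are used there too.

\medskip
\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$ for small $\eps$, with
$C$ independent of $\eps$, and $A\approx B$ if $A\lesssim B\lesssim A$. A family
is $\O(\zeta)$, or $o(\zeta)$, in $\Sch$ if this holds for each Schwartz
semi-norm. A family $f\in\Sch(\R^d)$ is \emph{Gaussian of size $\zeta$} if
\[
f(y)=\zeta\left(ze^{-y\cdot By}+o(1)\right)\quad\text{in }\Sch,
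\]
where $|z|\approx1$ and $B$ is real symmetric with eigenvalues $\approx1$; both
$z$ and $B$ may depend on $\eps$.

\section{Gaussian beams}\label{sec:beams}

Until Section~\ref{sec:inflation}, $d\ge3$, $\nu=1$ and $\lambda=0$. Setting
$\psi=\eps^{-2}u$, we have to solve
\begin{equation}\label{eq:u}
Lu=\mu\eps^{-4}|u|^2u,\qquad L=i\d_t+\tfrac12\Delta_\eta .
\end{equation}

A \emph{ray} $\rho$ consists of an affine function $q(t)$, a focal time $t^*$
and a number $v>0$. Its width, variable and phase are, for $x\in\R$,
\[
\ell(t)=\left(v^{-2}+v^2(t-t^*)^2\right)^{1/2},\quad y=\frac{x-q}{\ell},\quad
\phi=\frac{\ell\dot\ell}{2}y^2+\dot q\,(x-q)+\frac{\dot q^2}{2}t .
\]
We have $|\dot\ell|\le v$, $1/\ell\le v$ and $\ddot\ell=\ell^{-3}$, and
\begin{equation}\label{eq:eik}
\d_x\phi=\dot q+\dot\ell y,\qquad(\d_t+\d_x\phi\,\d_x)y=0,\qquad
\d_t\phi+\frac12(\d_x\phi)^2=\frac{y^2}{2\ell^2}.
\end{equation}
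A \emph{beam} $\beta=(\rho_1,\dots,\rho_d)$ is a choice of one ray in each
coordinate direction. With $y=y_\beta=(y_1,\dots,y_d)$, put
\[
U_\beta f(t,x)=\Big(\prod_j\ell_j\Big)^{-1/2}e^{i\sum_j\eta_j\phi_j}f(t,y),
\qquad g_\beta(t)=\frac{\eps^{-4}}{\prod_j\ell_j(t)}.
\]
By \eqref{eq:eik},
\[
LU_\beta=U_\beta H_\beta,\qquad
H_\beta=i\d_t+\sum_j\frac{\eta_j}{2\ell_j^2}\left(\d_{y_j}^2-y_j^2\right).
\]
Hence $U_\beta f$ solves \eqref{eq:u} if the \emph{profile} $f$ solves
\begin{equation}\label{eq:flight}
H_\beta f=\mu g_\beta|f|^2f .
\end{equation}
The flow of $H_\beta f=0$ commutes with $-\Delta_y+|y|^2$, so it is unitary on
the domain $\Sigma^r$ of $(-\Delta_y+|y|^2)^{r/2}$ for every $r\in\N$. It
multiplies $e^{-|y|^2/2}$ by a constant of modulus one. On bounded subsets of
$\Sch$, it differs from the identity by $\O(\sum_j\int\ell_j^{-2}dt)$.

\begin{lemma}\label{lem:flight}
Let $I'$ be an interval with $\zeta^2\int_{I'}g_\beta\to0$. Consider data which
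are $\O(\zeta)$ in $\Sch$ at some time of $I'$. For small $\eps$, the solution
to \eqref{eq:flight} exists on $I'$, is $\O(\zeta)$ in $\Sch$, and differs from
the linear solution by $o(\zeta)$ in $\Sch$, uniformly on $I'$.
\end{lemma}

\begin{proof}
The space $\Sigma^d$ is an algebra, so Duhamel's formula defines a contraction
on a ball of radius $C\zeta$ in $C(I';\Sigma^d)$. The tame estimate
$\||f|^2f\|_{\Sigma^r}\lesssim\|f\|_{L^\infty}^2\|f\|_{\Sigma^r}$ and Gronwall's
lemma give the bound in every $\Sigma^r$. The Duhamel term is then
$\O(\zeta^3\int_{I'}g_\beta)$.
\end{proof}

\section{Construction of the cascade}\label{sec:tree}

\subsection{A tree of beams}

Fix an integer $k\ge1$, on which constants may depend, and set
\[
\tau_n=\eps^{n+4},\qquad\Lambda=\eps^{-1/3^{k+1}},\qquad S=\Lambda^{1/4},\qquad
I=[0,4\tau_0].
\]
We index beams by the words $\alpha$ of length $|\alpha|\le k$ in the letters
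$1,2,3$, and write $\tau_\alpha=\tau_{|\alpha|}$. Words of length $k$ are
\emph{leaves}, and the others are \emph{nodes}. A node $\alpha$ has three
children $\alpha1,\alpha2,\alpha3$, which will collide at a time $t_\alpha$ and
create the beam $\alpha$. Each word also carries a permutation $(a,b,c)$ of
$(1,2,3)$; we call $c$ its thin direction.

For the empty word, let $t_\emptyset=3\tau_0$ and $(a,b,c)=(1,2,3)$. Its $d$
rays, called \emph{initial}, have $q=0$, $v=1$ and $t^*=-\tau_0$. Their widths
are $\approx1$ on $I$.

Let $\alpha$ be a node of length $n$, with rays $\rho_j$ and permutation
$(a,b,c)$. At $\alpha$ we \emph{create} three rays $\rho_a',\rho_b',\rho_c'$,
with respective focal times
\[
t_\alpha-\tau_n,\qquad t_\alpha-2\tau_n,\qquad t_\alpha-3\tau_n .
\]
Using primes for the quantities attached to these rays, we require
\begin{equation}\label{eq:new}
\ell_j'(t_\alpha)=\ell_j(t_\alpha),\qquad
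q_j'(t)=q_j(t)+\kappa_j\Lambda\,\ell_j(t_\alpha)\frac{t-t_\alpha}{\tau_n}.
\end{equation}
We take for $v_j'$ the larger of the two positive solutions of the first
equation. There is one parameter $\kappa\in[1,2]$ for each created ray, to be
chosen later; widths and times do not depend on these parameters. Each child
\emph{adopts} some of the new rays, in place of those of $\alpha$ in the same
directions, and keeps the other rays of $\alpha$:
\[
\begin{array}{c|c|c|c}
\text{child}&\text{adopted rays}&\text{time}&\text{permutation}\\ \hline
\alpha1&\rho_a'&t_\alpha-\tau_n+4\tau_{n+1}&(b,c,a)\\
\alpha2&\rho_a',\rho_b',\rho_c'&t_\alpha-\tau_n+8\tau_{n+1}&(b,c,a)\\
\alpha3&\rho_b',\rho_c'&t_\alpha-2\tau_n+4\tau_{n+1}&(c,a,b)
\end{array}
\]
By induction from the leaves, the strict descendants of $\alpha$ have their
times in $(t_\alpha-2\tau_n,t_\alpha-\tau_n/2]$. The subtrees of two different
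children are therefore separated in time by at least $2\tau_{n+1}$, and
\begin{equation}\label{eq:sep}
|t_\alpha-t_\beta|\ge\tfrac12\max(\tau_\alpha,\tau_\beta)\qquad
\text{for }\alpha\ne\beta .
\end{equation}
In particular, the \emph{windows}
$I_\alpha=\{t:|t-t_\alpha|\le S\tau_\alpha/\Lambda\}$ of the nodes are pairwise
disjoint subintervals of $I$.

\begin{lemma}\label{lem:scales}
For small $\eps$ the construction is possible, and every word $\alpha$ of length
$n$ has the following properties.
\begin{enumerate}
\item[(i)] Its rays satisfy $t_j^*\le t_\alpha-4\tau_n$.
\item[(ii)] $\prod_j\ell_j(t_\alpha)\approx\eps^n$, and
$\eps^{n+1}\lesssim\ell_j(t_\alpha)^2\lesssim1$.
\item[(iii)] If $\alpha$ is a node, then
$v_j'\approx\ell_j(t_\alpha)/\tau_n\ge v_j$ for $j=1,2,3$.
\item[(iv)] $\int_Ig_\alpha\,dt\lesssim|\log\eps|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i)--(iii) by induction. Assume (i) and (ii) for a node $\alpha$. Then
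$\tau_n\lesssim\eps^3\ell_j(t_\alpha)^2$, so $v_j'$ exists, and
\[
v_j'\approx\ell_j(t_\alpha)/\tau_n,\qquad
(v_j')^{-2}\lesssim\eps^3\tau_n=\eps^2\tau_{n+1}.
\]
Also $\ell_j(t_\alpha)\ge v_j(t_\alpha-t_j^*)\ge v_j\tau_n$, which gives (iii).

Recall that $\ell(t)\approx v(|t-t^*|+v^{-2})$. At the time of a child, its ray
in its thin direction is $4\tau_{n+1}$ or $8\tau_{n+1}$ past its focal time. The
width of that ray is thus $\approx\eps$ times its value at $t_\alpha$. Each
other ray of the child is at least $\tau_n$ past its focal time, and this delay
is at least a third of the delay at $t_\alpha$. Its width is thus comparable to
its value at $t_\alpha$. This proves (i) for the child. It also shows that, for a word of length $n$, the width in direction $j$ is $\approx\eps^{n_j}$, where $n_j$ is the number of
its non-empty prefixes with thin direction $j$. A child never has the
same thin direction as its parent, so $n_j\le(n+1)/2$, and (ii) follows.

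Point (iv) is clear for the empty word. Otherwise, we may ignore the initial
rays of $\alpha$. For the other ones put $T_j=t_\alpha-t_j^*$, so that
$T_j\ge v_j^{-2}$ and $T_c\approx\tau_n$. Consider two of them, in directions
$i\ne j$, and let $\gamma$ be the deepest node at which one of the two was
created. One of $t_\gamma-t_i^*$, $t_\gamma-t_j^*$ belongs to
$\{\tau_\gamma,2\tau_\gamma,3\tau_\gamma\}$. The other is a different element of
this set, or is at least $4\tau_\gamma$ by (i). Since $t_\alpha\le t_\gamma$, we
get $|t_i^*-t_j^*|\ge\frac14\max(T_i,T_j)$.

Given $t\in I$, let $t_i^*$ be the closest of these focal times to $t$. Then
$|t-t_j^*|\gtrsim\max(T_i,T_j)$ for $j\ne i$, and by (ii),
\[
g_\alpha(t)\approx\frac1{\tau_n}\prod_j\frac{\ell_j(t_\alpha)}{\ell_j(t)}
\lesssim\frac1{\tau_n}\,\frac{T_i}{|t-t_i^*|+v_i^{-2}}
\prod_{j\ne i}\frac{T_j}{\max(T_i,T_j)}
\le\frac{T_c/\tau_n}{|t-t_i^*|+v_i^{-2}}.
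\]
Since $v_i\lesssim\eps^{-k-3}$ by (ii) and (iii), this gives (iv).
\end{proof}

\subsection{Ruling out accidental collisions}

We say that two beams $\beta,\gamma$ \emph{meet} at time $t$ if
\[
|q_{\beta,j}(t)-q_{\gamma,j}(t)|\le S^{1/2}
\left(\ell_{\beta,j}(t)+\ell_{\gamma,j}(t)\right)\qquad\text{for all }j .
\]
If they do not meet, then
\begin{equation}\label{eq:far}
|y_\beta|+|y_\gamma|\ge S^{1/2}\qquad\text{for all }x\in\R^d.
\end{equation}

\begin{lemma}\label{lem:generic}
Fix $n_0\in\N$. For small $\eps$, the parameters $\kappa\in[1,2]$ can be chosen
so that the following holds.
\begin{enumerate}
\item[(i)] If two distinct words meet at time $t$, then there is a node $\alpha$
such that $t\in I_\alpha$ and both words belong to
$\{\alpha,\alpha1,\alpha2,\alpha3\}$.
\item[(ii)] At every node $\alpha$, for all integers $|n_j|\le n_0$,
\[
\Big|\sum_{j=1}^3\eta_jn_j(n_j-1)\kappa_j^2\ell_j(t_\alpha)^2\Big|
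\gtrsim\sum_{j=1}^3n_j(n_j-1)\ell_j(t_\alpha)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: paths.} The rays in a given direction form a tree, in which each
created ray $\rho_j'$ is joined to $\rho_j$ by an edge. For such an edge $e$, let
$t_e,\tau_e$ be the time and the scale of the node which created it. Let
$\kappa_e$ be its parameter, and $V_e=\ell_j(t_e)/\tau_e$. By
Lemma~\ref{lem:scales}(iii), both ends of $e$ satisfy
\begin{equation}\label{eq:ends}
\ell(t_e)=V_e\tau_e,\qquad\ell(t)\lesssim V_e\left(|t-t_e|+\tau_e\right).
\end{equation}
Let $P$ be the path joining two distinct rays. By \eqref{eq:new}, the difference
of their centers is $\Lambda F(t)$, and by \eqref{eq:ends} the sum of their
widths is $\lesssim D(t)$, where
\[
F(t)=\sum_{e\in P}\pm\kappa_eV_e(t-t_e),\qquad
D(t)=\sum_{e\in P}V_e\left(|t-t_e|+\tau_e\right).
\]
We also put $W=\sum_{e\in P}V_e$. If $P$ has at least two edges, we claim that
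\begin{equation}\label{eq:anti}
D(t)\lesssim\max_{e\in P}V_e|t-t_e|\qquad\text{for all }t .
\end{equation}
It suffices to bound $V_e\tau_e$ when $|t-t_e|\le\tau_e/4$. Let $e'\in P$ be
adjacent to $e$. It comes from another node, so \eqref{eq:sep} yields
$|t-t_{e'}|\gtrsim|t_e-t_{e'}|+\tau_{e'}$. Applying \eqref{eq:ends} to the common
end of $e$ and $e'$ gives $V_e\tau_e\lesssim V_{e'}|t-t_{e'}|$, as claimed.

\emph{Step 2: choice of the parameters.} Take the $\kappa$'s independent and
uniformly distributed in $[1,2]$. For $c_0>0$, consider the conditions:
\begin{enumerate}
\item[(A)] $|\dot F|\ge c_0W$ for every path;
\item[(B)] $|F(z)|\ge c_0D(z)$ whenever $P$ has at least two edges and $z$ is the
zero of the function $F$ of a path in another direction;
\item[(C)] the inequalities in (ii), with constant $c_0$.
\end{enumerate}
Each inequality fails with probability $\O(c_0)$, as one sees by freezing all
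the parameters except the one with the largest coefficient. For (B), we use
\eqref{eq:anti}, and the fact that $z$ is independent of the parameters in
$P$. The number of inequalities depends only on $k$ and $n_0$. So (A)--(C) can
be achieved with some $c_0>0$ independent of $\eps$.

\emph{Step 3: simultaneous crossings.} Let $\beta\ne\gamma$ meet at time $t$. In
each direction where their rays differ, we have a path with
$|F(t)|\lesssim S^{1/2}\Lambda^{-1}D(t)$. By (A), the zero $z$ of $F$ satisfies
\begin{equation}\label{eq:zero}
|t-z|\lesssim S^{1/2}\Lambda^{-1}R,\qquad R:=D(t)/W .
\end{equation}
If the path is a single edge, created at $\alpha$, then $z=t_\alpha$ and
$R=|t-t_\alpha|+\tau_\alpha$. In that case $t\in I_\alpha$ and
$R\le2\tau_\alpha$.

Suppose that there are two such paths $P_1,P_2$, in different directions, with
$R_1\lesssim R_2$. By \eqref{eq:zero}, $|t-z_1|+|t-z_2|=o(R_2)$. Hence
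$F_2(z_1)=o(D_2(t))$, whereas $D_2(z_1)\approx D_2(t)$. By (B), $P_2$ is a single
edge, created at a node $\alpha$ with $t\in I_\alpha$. Now \eqref{eq:sep} gives
$|t-t_e|+\tau_e\ge\tau_\alpha/4$ for every edge $e$, so
$R_1\ge\tau_\alpha/4\gtrsim R_2$. We may then exchange the roles of the two
paths, and $P_1$ is a single edge as well. It is created at $\alpha$, because the
windows are disjoint. To summarize: if $\beta$ and $\gamma$ differ in at least
two directions, then all the edges of their paths come from one node, whose window
contains $t$.

\emph{Step 4: conclusion.} Let $\alpha$ be the longest common prefix of $\beta$
and $\gamma$. The edges of their paths correspond to the rays adopted along exactly one of
the two branches leading from $\alpha$ to $\beta$ and to $\gamma$. They include
at least one ray created at $\alpha$, and all the rays adopted at deeper nodes
of these branches. If $\beta$ and $\gamma$ differ in at least two directions,
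Step 3 shows that there is no deeper step, and that $t\in I_\alpha$.

If they differ in only one direction, then the branches begin with
$\{\alpha,\alpha1\}$ or with $\{\alpha2,\alpha3\}$, and that direction is the
direction $a$ of $\alpha$. The permutation of a child of $\alpha$ never begins
with $a$. Any further step would thus adopt a ray in a direction other than $a$,
which is excluded. So the path is a single edge created at $\alpha$, and again
$t\in I_\alpha$.
\end{proof}

\section{Interaction of three beams}\label{sec:node}

In this section we fix a node $\alpha$, write $\tau=\tau_\alpha$, and parametrize
$I_\alpha$ by
\[
\theta=\Lambda(t-t_\alpha)/\tau\in[-S,S].
\]
We relabel $\alpha,\alpha1,\alpha2,\alpha3$ as $0=(0,0),(1,0),(1,1),(0,1)$, the
elements of $\Q=\{0,1\}^2$. For $p\in\Z^2$ put $n_a=p_1$, $n_b=n_c=p_2$, and
\[
\Theta_p=\sum_{j=1}^3n_j\eta_j\Phi_j,\qquad\Phi_j=\phi_j'-\phi_j .
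\]
For $p\in\Q$, the phase of the beam $p$ is that of $\alpha$ plus $\Theta_p$.
Since $\Theta_p$ is linear in $p$, the four phases are exactly resonant. The
variable $y$ will be that of $\alpha$. We use only indices with
$|p_1|,|p_2|\le n_0$, where $n_0$ is as in Lemma~\ref{lem:generic}.

\subsection{Analytical framework}

Call \emph{admissible} a polynomial in $y$, of bounded degree, whose coefficients are functions of
$\theta$ with all derivatives of at most polynomial growth, uniformly in $\eps$.
At time $t_\alpha$, the rays involved are at least $\tau$ past their focal times.
Hence $\ell_j/\ell_j(t_\alpha)$ and $\ell_j'/\ell_j(t_\alpha)$ are functions of
$\theta/\Lambda$ with uniformly bounded derivatives of all orders, equal to $1$
at the origin. By Lemma~\ref{lem:scales}(ii), $\tau g_p\approx1$ for $p\in\Q$, and
\begin{equation}\label{eq:h}
h_j:=\frac{\tau}{\Lambda\ell_j^2}\lesssim\eps^3,\qquad
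h_j':=\frac{\tau}{\Lambda(\ell_j')^2}\lesssim\eps^3 .
\end{equation}
By \eqref{eq:new},
\begin{equation}\label{eq:yprime}
y_j'=\frac{\ell_j}{\ell_j'}\,y_j-\frac{\ell_j(t_\alpha)}{\ell_j'}\,\kappa_j\theta .
\end{equation}

Let $\B$ be the set of families $f(\theta,y)$ such that every $\d_\theta^rf$ is
bounded in $\Sch(\R^d)$, uniformly in $|\theta|\le S$ and $\eps$. Let
$\B_0\subset\B$ be the set of those for which every
$\langle\theta\rangle^{r'}\d_\theta^rf$ is so bounded. We denote by $\CC$ the set
of sums
\begin{equation}\label{eq:class}
u=\sum_{p\in\Q}U_pf_p+\sum_{p\notin\Q}U_0\left(e^{i\Theta_p}f_p\right),
\end{equation}
with $f_p\in\B$ for $p\in\Q$ and $f_p\in\B_0$ for $p\notin\Q$. An element of
$\CC$ is regarded as the list of its profiles $f_p$. We set
$\mathcal N(u_1,u_2,u_3)=\tau\mu\eps^{-4}u_1\overline u_2u_3$ and
$\mathcal N(u)=\mathcal N(u,u,u)$.

\begin{lemma}\label{lem:class}
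The map $\mathcal N$ sends $\CC^3$ to $\CC$. For every $J\in\N$ there is a linear
map $\mathcal G$ such that, for $F\in\CC$,
\[
\mathcal GF\in\frac S\Lambda\,\CC,\qquad\tau L\mathcal GF-F\in\Lambda^{-J}\CC ,
\]
and the profiles of $\mathcal GF$ with index in $\Q$ vanish at $\theta=-S$.
\end{lemma}

\begin{proof}
For $p\in\Q$, let $y^p$ be the variable of the beam $p$. Then
\[
U_pf=U_0\left(e^{i\Theta_p}\widetilde f\right),\qquad
\widetilde f(\theta,y)=\prod_{n_j=1}(\ell_j/\ell_j')^{1/2}\,f(\theta,y^p).
\]
By \eqref{eq:yprime}, $f\mapsto\widetilde f$ is a bijection of $\B_0$. If
$f\in\B$, all the derivatives of $\widetilde f$ are
$\O(\langle y^p\rangle^{-r})$ for every $r$. Moreover, since $\kappa_j\ge1$,
\[
|\theta|+|y|\lesssim|y^p|+|y^{p'}|\qquad\text{for }p\ne p'\text{ in }\Q .
\]
Apply $\mathcal N$ to three terms of \eqref{eq:class}, with indices $p,p',p''$.
The result has index $p-p'+p''$. If $p=p'=p''\in\Q$, its profile in the beam $p$
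is $\mu\tau g_p$ times a product of elements of $\B$, hence is in $\B$. In all
the other cases, the above remarks show that its profile is in $\B_0$. This proves the first
claim.

We define $\mathcal G$ index by index. For $p\in\Q$, we solve exactly
$\tau H_pf_p=F_p$ with $f_p(-S)=0$. For $p=0$ this reads
\[
i\d_\theta f_0+\sum_j\frac{\eta_jh_j}2\left(\d_j^2-y_j^2\right)f_0=\Lambda^{-1}F_0 ,
\]
and similarly for the other three indices. Duhamel's formula gives
$f_p=\O(S/\Lambda)$ in $\Sch$, and the equation gives the same bound for the
derivatives in $\theta$.

Let now $p\notin\Q$. In the variables $(\theta,y)$, \eqref{eq:eik} and
\eqref{eq:new} yield
\begin{gather*}
\omega_j:=h_j\d_{y_j}\Phi_j=\kappa_j\frac{\ell_j(t_\alpha)}{\ell_j}
+\frac{\tau}{\Lambda\ell_j}\left(\dot\ell_j'y_j'-\dot\ell_jy_j\right),\\
\d_\theta\Phi_j+\frac{\omega_j^2}{2h_j}=\frac12\left(h_j'(y_j')^2-h_jy_j^2\right).
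\end{gather*}
In particular, $\Lambda(\omega_j-\kappa_j)$ is admissible. We infer
\[
e^{-i\Theta_p}\,\frac\tau\Lambda H_0\,e^{i\Theta_p}
=-\sum_{j=1}^3\frac{\eta_jn_j(n_j-1)}{2h_j}\,\omega_j^2+\mathcal R_0 ,
\]
where the operator
\begin{align*}
\mathcal R_0={}&i\d_\theta
+\sum_{j=1}^d\frac{\eta_jh_j}2\left(\d_j^2-y_j^2\right)\\
&+\sum_{j=1}^3n_j\Big(i\omega_j\d_j+\frac i2\d_j\omega_j
-\frac{\eta_j}2\left(h_j'(y_j')^2-h_jy_j^2\right)\Big)
\end{align*}
has admissible coefficients. Put
$\Omega_p=\sum_j\eta_jn_j(n_j-1)\kappa_j^2/(2h_j(0))$. As $p\notin\Q$, one of the
non-negative integers $n_j(n_j-1)$ is non-zero. Lemma~\ref{lem:generic}(ii) and
\eqref{eq:h} give
\[
|\Omega_p|\gtrsim\sum_{j=1}^3\frac{n_j(n_j-1)}{h_j(0)}\gtrsim\eps^{-3}\ge\Lambda .
\]
The conjugated operator is therefore $-\Omega_p(1-\Lambda^{-1}\mathcal R)$, where
$\mathcal R$ is a differential operator with admissible coefficients. Such an
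operator preserves $\B_0$, and we take
\[
f_p=-\frac1{\Lambda\Omega_p}\sum_{r<J}\Lambda^{-r}\mathcal R^rF_p .\qedhere
\]
\end{proof}

\subsection{Creation of the fourth beam}

\begin{proposition}\label{prop:node}
Let $J\ge1$, $n_0=3^{2J}$ and $\zeta\le1$. Prescribe at $\theta=-S$ profiles for
$\alpha1,\alpha2,\alpha3$ which are Gaussian of size $\zeta$, and the profile $0$
for $\alpha$. Then there is $u\in\zeta\CC$ taking these values, such that
\[
\tau\left(Lu-\mu\eps^{-4}|u|^2u\right)\in\Lambda^{-J}\CC ,
\]
and whose profile $f_0$ at $\theta=S$ is Gaussian of size $\zeta^3/\Lambda$.
\end{proposition}

\begin{proof}
Let $u^0\in\zeta\CC$ be the sum of the three linear solutions with the prescribed
data, and let $u^{r+1}=u^0+\mathcal G\mathcal N(u^r)$. The indices occurring in
$u^r$ have components at most $3^r$ in absolute value. By Lemma~\ref{lem:class} and induction,
\[
u^{r+1}-u^r\in\zeta^3(S/\Lambda)^{r+1}\CC .
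\]
Since $S/\Lambda=\Lambda^{-3/4}$, the function $u=u^{2J}$ solves the equation
with the stated accuracy. Moreover $u-u^1\in\zeta^3\Lambda^{-3/2}\CC$, so it
remains to compute the profile of index $0$ of $u^1$.

The only way to write $0=p-p'+p''$ with $p,p',p''\in\Q\setminus\{0\}$ is to take
$p'=(1,1)$ and $\{p,p''\}=\{(1,0),(0,1)\}$. The profile of index $0$ of
$\mathcal N(u^0)$ is thus
\[
2\mu\tau g_\alpha\,\widetilde f_{(1,0)}\overline{\widetilde f_{(1,1)}}\,
\widetilde f_{(0,1)}\in\zeta^3\B_0 .
\]
By \eqref{eq:h}, the linear flows differ from the identity by $\O(S\eps^3)=o(1)$
on $I_\alpha$. By \eqref{eq:yprime},
$y_j'=y_j-\kappa_j\theta+o(1)(|y_j|+|\theta|)$. Denote by $z_iG_i$ the leading
term of the profile of $\alpha i$, with $G_i(y)=e^{-y\cdot B_iy}$. Put
$K_1=\kappa_ae_a$ and $K_2=\kappa_be_b+\kappa_ce_c$, where $(e_j)$ is the
canonical basis. Duhamel's formula gives, in $\Sch$,
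\begin{gather*}
f_0(S)=\frac{\zeta^3}\Lambda\left(-2i\mu\,\tau g_\alpha(t_\alpha)\,
z_1\overline z_2z_3\,G+o(1)\right),\\
G(y)=\int_\R G_1(y-\theta K_1)\,G_2(y-\theta K_1-\theta K_2)\,
G_3(y-\theta K_2)\,d\theta .
\end{gather*}
The integrand is $e^{-\mathfrak q(\theta,y)}$, for a real quadratic form
$\mathfrak q\approx\theta^2+|y|^2$. Hence $G(y)=ze^{-y\cdot By}$, with
$z\approx1$ and $B$ having eigenvalues $\approx1$. Since
$\tau g_\alpha(t_\alpha)\approx1$, the proposition follows.
\end{proof}

\section{Justification of the approximation}\label{sec:justif}

Set $\hbar=\eps^{k+4}$, and fix $J$ such that $\Lambda^{-J}\le\eps^5\hbar^d$.
Choose the parameters $\kappa$ by Lemma~\ref{lem:generic}, with $n_0=3^{2J}$.

\subsection{The approximate solution}

We define $u_{\rm app}$ on $I$, forward in time. At $t=0$, each leaf carries the
profile $\Lambda^{-1}e^{-|y|^2/2}$, and the other beams carry the profile $0$.
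Each profile evolves according to \eqref{eq:flight}, except that during a window
$I_\alpha$ the four beams $\alpha,\alpha1,\alpha2,\alpha3$ are replaced by the
function given by Proposition~\ref{prop:node}. At the end of the window we drop
the terms with $p\notin\Q$, and the four profiles resume their separate
evolutions. We let $u_{\rm app}$ be the sum of all these contributions.

Let us check that this is possible. Put $\zeta_k=\Lambda^{-1}$ and
$\zeta_n=\zeta_{n+1}^3/\Lambda$, so that
\begin{equation}\label{eq:zeta}
\zeta_0=\Lambda^{-(3^{k+1}-1)/2}\ge\eps^{1/2}.
\end{equation}
All the profiles are $\O(\Lambda^{-1})$, and $\Lambda^{-2}|\log\eps|\to0$. So
Lemma~\ref{lem:flight} always applies, by Lemma~\ref{lem:scales}(iv). It shows
that a leaf is Gaussian of size $\zeta_k$ when it enters the window of its
parent.

Suppose that the children of a node $\alpha$ of length $n$ enter $I_\alpha$
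Gaussian of size $\zeta_{n+1}$. By Proposition~\ref{prop:node}, $\alpha$ leaves
$I_\alpha$ Gaussian of size $\zeta_n$. It reaches the window of its parent (or
the final time, if $n=0$) within a time $2\tau_n/\eps$. Meanwhile its widths
increase, so that by Lemma~\ref{lem:scales}(ii),
\[
\int\ell_j^{-2}dt\lesssim\frac{\tau_n}{\eps\,\ell_j(t_\alpha)^2}\lesssim\eps^2 .
\]
By Lemma~\ref{lem:flight}, it is still Gaussian of size $\zeta_n$. By induction,
$u_{\rm app}$ is well defined, and the profile of the empty word at time
$4\tau_0$ is Gaussian of size $\zeta_0$.

\subsection{Stability}

\begin{proposition}\label{prop:stab}
For small $\eps$, the solution $u$ to \eqref{eq:u} with $u(0)=u_{\rm app}(0)$
exists on $I$, and $\|u-u_{\rm app}\|_{L^\infty(I;L^2)}\lesssim\eps^5$.
\end{proposition}

\begin{proof}
We use the norm $\|w\|=\sum_{|r|\le d}\|(\hbar\d_x)^rw\|_{L^2}$. It is
preserved by the free flow, and satisfies
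$\|w_1w_2\|\lesssim\hbar^{-d/2}\|w_1\|\|w_2\|$. Every ray has
$\hbar(v+|\dot q|)\lesssim1$. So if $f$ is bounded in $\Sch$, then for all $r,r'$,
\begin{equation}\label{eq:point}
\left|(\hbar\d_x)^rU_\beta f\right|\lesssim\Big(\prod_j\ell_{\beta,j}\Big)^{-1/2}
\langle y_\beta\rangle^{-r'} .
\end{equation}
The terms of \eqref{eq:class} with $p\notin\Q$ satisfy the same estimate with
$\beta=\alpha$, and with an extra factor $\langle\theta\rangle^{-r'}$. Therefore
$\|u_{\rm app}\|\lesssim1$, and
\[
M(t):=\eps^{-4}\sum_{|r|\le d}\|(\hbar\d_x)^ru_{\rm app}(t)\|_{L^\infty}^2
\lesssim\Lambda^{-2}\sum_\beta g_\beta(t).
\]
By Lemma~\ref{lem:scales}(iv), $\int_IM\to0$.

There are three reasons why $u_{\rm app}$ does not solve \eqref{eq:u} exactly.
\begin{enumerate}
\item The error terms of Proposition~\ref{prop:node}. Their norms have time
integrals $\O(\Lambda^{-J})$.
\item The jumps at the ends of the windows, due to the terms with $p\notin\Q$.
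There $|\theta|=S$, so their norms are $\O(\eps^\infty)$.
\item The cubic terms containing two factors attached to distinct beams, other
than two beams of $\{\alpha,\alpha1,\alpha2,\alpha3\}$ during $I_\alpha$. By
Lemma~\ref{lem:generic}(i) these beams do not meet. By \eqref{eq:far} and
\eqref{eq:point}, the norms of these terms are $\O(\eps^\infty)$.
\end{enumerate}
Let $w=u-u_{\rm app}$. As long as $u$ exists and $\|w\|\le1$, Duhamel's formula
and the Leibniz rule give
\[
\|w(t)\|\lesssim\Lambda^{-J}+\int_0^t\left(M(t')+\eps^{-4}\hbar^{-d}\|w(t')\|\right)
\|w(t')\|\,dt' .
\]
Since $\eps^{-4}\hbar^{-d}\Lambda^{-J}\le\eps$, Gronwall's lemma and a continuity
argument yield $\|w\|\lesssim\Lambda^{-J}$ as long as $u$ exists in $I$. In
particular $u$ remains bounded in $H^d\subset L^\infty$, so it exists and is
smooth on the whole of $I$.
\end{proof}

\section{Norm inflation}\label{sec:inflation}

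\subsection{Superposition}

We return to \eqref{eq:gen}, for any of the three models. The next lemma reduces
Definition~\ref{def:loss} to a statement about the ratio of two norms.

\begin{lemma}\label{lem:super}
Let $s<0$. Assume that for all $\sigma\in\R$ and $\delta\in(0,1)$ there is a
solution $\psi$ on some interval $[0,T]$, $0<T\le\delta$, with $\psi(0)\in\Sch$
and
\[
0<\|\psi(0)\|_{H^s}\le\delta\min\left(1,\|\psi(T)\|_{H^\sigma}\right).
\]
Then \eqref{eq:gen} has an infinite loss of regularity in $H^s$.
\end{lemma}

\begin{proof}
Let $\psi_0\in H^s$ and $n\ge1$. Choose $\widetilde\psi_0\in\Sch$ within $1/n$ of
$\psi_0$ in $H^s$, and let $\widetilde\psi$ be the corresponding solution. Take
$\delta\le n^{-2}/8$ smaller than its existence time, and $\psi$ as in the
hypothesis, with $\sigma=-n$. Let $p\ge1$ be the integer part of
$\delta/\|\psi(0)\|_{H^s}^2$. Then
\[
p\|\psi(0)\|_{H^s}^2\le\delta,\qquad p\|\psi(T)\|_{H^{-n}}^2\ge\frac1{2\delta}.
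\]
Consider $\Psi_R=\widetilde\psi+\sum_{j=1}^p\psi(\cdot,\cdot-jRe_1)$ as
$R\to\infty$, and fix an integer $r>d/2$. Each term of the error made in
\eqref{eq:gen} contains a product of two elements of $C([0,T];H^r)$ which are
translated apart. One of the two may be of the form $E(|\psi|^{2\nu})$ or
$E(|\widetilde\psi|^{2\nu})$. So the error tends to $0$ in $C([0,T];H^r)$, while
$\Psi_R$ stays bounded there.

The nonlinearity is Lipschitz on bounded sets of $H^r$. For large $R$, the
solution with data $\Psi_R(0)$ thus exists on $[0,T]$, and its distance to
$\Psi_R$ in $C([0,T];H^r)$ tends to $0$. The translates are asymptotically
orthogonal in every Sobolev space. For large $R$, we obtain data within $2/n$ of
$\psi_0$ in $H^s$, whose solution has $H^{-n}$ norm at least $n$ at time $T\le1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

We may assume $-1/2<s<0$. Take $k\ge6/|s|$ and $\psi^\eps=\eps^{-2}u$, with $u$
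given by Proposition~\ref{prop:stab}. Then
\[
\psi^\eps(0)=\eps^{-2}\Lambda^{-1}\sum_{|\beta|=k}U_\beta\big(e^{-|y|^2/2}\big)_{\mid t=0}.
\]
Each term of the sum is a tensor product of one-dimensional Gaussians with
bounded $L^2$ norms. For the factor attached to a ray in direction $j$, the
squared modulus of the Fourier transform is
$v^{-1}e^{-(\xi-\eta_j\dot q)^2/v^2}$. Separating $|\xi|\le v$ from $|\xi|>v$, we
see that the $H^s(\R)$ norm of this factor is $\lesssim v^s$. Every leaf has a
ray created at a node of length $k-1$, for which
$v\gtrsim\eps^{k/2}/\tau_{k-1}\ge\eps^{-k/2}$ by Lemma~\ref{lem:scales}. Hence
\[
\|\psi^\eps(0)\|_{H^s}\lesssim\eps^{-2+k|s|/2}\le\eps .
\]

At time $4\tau_0=4\eps^4$, the beam of the empty word has $q_j=0$, $\ell_j\to1$
and $\phi_j=\O(\eps^4x_j^2)$. Its profile is Gaussian of size $\zeta_0$, so its
integral against $\chi\ge0$ has modulus $\approx\zeta_0$. No other beam meets it
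at that time. By \eqref{eq:far} and \eqref{eq:point}, the integrals of the other
beams against $\chi$ are $\O(\eps^\infty)$. Proposition~\ref{prop:stab} and
\eqref{eq:zeta} give
\[
\Big|\int\psi^\eps(4\eps^4)\chi\Big|\gtrsim\eps^{-2}\zeta_0\ge\eps^{-3/2}.
\]
This is \eqref{eq:main}. It implies
$\|\psi^\eps(4\eps^4)\|_{H^\sigma}\gtrsim\eps^{-3/2}$ for every $\sigma$, and
Lemma~\ref{lem:super} applies. For $s\ge0$, the conservation of the $L^2$ norm
rules out the loss of regularity. \qed

\subsection{Proof of Theorem~\ref{theo:2d}}

We use a theorem of Cipolatti \cite{Ci92}: if $\lambda<0$ and $\lambda+\mu<0$, the
equation
\[
-\tfrac12\Delta Q+Q+VQ=0,\qquad V=\lambda E(|Q|^2)+\mu|Q|^2,
\]
has a non-zero solution in $H^1(\R^2)$. For $\lambda=0>\mu$ one takes the usual
ground state. The case $\lambda>0>\mu$ reduces to the first one by exchanging
$x_1$ and $x_2$, which turns $(\lambda,\mu)$ into $(-\lambda,\lambda+\mu)$. By
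elliptic regularity, $Q,V\in H^\infty$. As $V$ tends to zero at infinity, $Q$
decays exponentially, and so $Q\in\Sch$.

Since $E$ commutes with dilations, the pseudo-conformal transform
\[
\Psi(t,x)=\frac1tQ\Big(\frac xt\Big)e^{i|x|^2/(2t)-i/t},\qquad t>0,
\]
solves (DS). Its $L^2$ norm is constant and $\|\Psi(t)\|_{L^1}=t\|Q\|_{L^1}$.
Hence $\|\Psi(t)\|_{H^s}\to0$ as $t\to0$, for every $s<0$. On the other hand, for
fixed $\delta$, $\|\Psi(t+\delta)\|_{H^\sigma}\to\|\Psi(\delta)\|_{H^\sigma}>0$.
So $\Psi(t+\cdot)$, for small $t$, satisfies the hypothesis of
Lemma~\ref{lem:super} with $T=\delta$. The converse follows again from the
conservation of mass. \qed

\subsection{Proof of Theorem~\ref{theo:nu}}

Here we use a single interaction, and estimate the first Picard iterate as in
\cite{BT06,IO15,Ki19}. The gain comes from taking packets which are thin in a
direction $e$ transverse to their motion. Write
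$\langle\xi,\xi'\rangle_\eta=\sum\eta_j\xi_j\xi_j'$. In each case we choose a
finite set $\Gamma$ of non-zero vectors, and a unit vector $e$ with
$\langle\kappa,e\rangle_\eta=0$ for all $\kappa\in\Gamma$. A tuple
$(\kappa_1,\dots,\kappa_{2\nu+1})$ in $\Gamma$ is \emph{resonant} if the
alternating sums of the $\kappa_j$ and of the
$\langle\kappa_j,\kappa_j\rangle_\eta$ both vanish. Let $C_\Gamma$ be the sum,
over the resonant tuples, of $\mu+\lambda m(\kappa_{2\nu+1})$.
\begin{enumerate}
\item[(a)] Take $\Gamma=\{e_1,3e_1,4e_1\}$ and $e=e_2$. The tuple
$(1,3,1,3,4,1,\dots,1)e_1$ is resonant, so $C_\Gamma\ne0$. One-dimensional
resonances of this type are used in \cite{CK17,Ki19}.
\item[(b)] Take $\Gamma=\{e,2e\}$ with $e=(1,1)/\sqrt2$. Then
$C_\Gamma=\mu+\lambda/2\ne0$.
\item[(c)] Take $\Gamma=\{\kappa,\kappa+\kappa',\kappa'\}$, where
$(\kappa,\kappa',e)$ is an orthonormal basis. Then
$C_\Gamma=2\mu+\lambda(m(\kappa)+m(\kappa'))=2\mu-\lambda m(e)$, which is
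non-zero for a suitable $e$.
\end{enumerate}
For large $N$ and a small constant $c_0>0$, set
\[
A=N^{1/(2\nu)},\qquad h=A^{-1}\log N,\qquad T=c_0/N .
\]
Let $B=\{\xi:|\xi\cdot e|\le1/h,\ |\xi-(\xi\cdot e)e|\le1\}$. Let
$0\le\chi_h\le1$ be smooth, supported in $B$ and equal to $1$ on $B/2$. We take
\[
\widehat\varphi(\xi)=Ah\sum_{\kappa\in\Gamma}\chi_h(\xi-N\kappa).
\]
Since $h^{-2}\le N$ and $s<-1/(4\nu)$,
\[
\|\varphi\|_{H^s}\approx Ah^{1/2}N^s=N^{s+1/(4\nu)}(\log N)^{1/2}\to0 .
\]
Consider the norm
$\|f\|_*=A^{-1}\|\widehat f\|_{L^1}+(Ah)^{-1}\|\widehat f\|_{L^\infty}$, for which
$\|\varphi\|_*\lesssim1$. By Young's inequality, the nonlinearity is a
multilinear map of norm $\O(A^{2\nu})=\O(N)$. For small $c_0$, the solution $\psi$
therefore exists on $[0,T]$; it is smooth, because $\widehat\psi$ is bounded in
$L^1$. It equals the free solution, plus the first iterate $\psi_1$, plus a term
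which is $\O(c_0^2)$ in $\|\cdot\|_*$.

Let $|\xi|\le1/4$. The free solution has no such frequency. Up to a factor of
constant modulus, $\widehat\psi_1(T,\xi)$ equals
\[
\int_0^T\!\!\int_{\xi_1-\xi_2+\dots+\xi_{2\nu+1}=\xi}e^{-it\Omega/2}
\left(\mu+\lambda m(\xi-\xi_{2\nu+1})\right)\prod_j\widehat\varphi(\xi_j)\,
d\xi_1\cdots d\xi_{2\nu}\,dt ,
\]
where
$\Omega=\sum_j(-1)^{j+1}\langle\xi_j,\xi_j\rangle_\eta-\langle\xi,\xi\rangle_\eta$.
Split the integral according to $\xi_j\in N\kappa_j+B$. Only the tuples whose
alternating sum vanishes contribute. By the choice of $e$,
\[
\langle\xi_j,\xi_j\rangle_\eta=N^2\langle\kappa_j,\kappa_j\rangle_\eta+\O(N).
\]
For a non-resonant tuple $|\Omega|\gtrsim N^2$, and integration in time gives a
contribution $\O(Ah/N)$. For a resonant tuple $e^{-it\Omega/2}=1+\O(c_0)$, and
$m(\xi-\xi_{2\nu+1})=m(\kappa_{2\nu+1})+o(1)$ as $m$ is even. The remaining
convolution of the functions $\chi_h$ does not depend on the tuple, and is
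$\approx h^{-2\nu}$. Since $T(Ah)^{2\nu+1}h^{-2\nu}=c_0Ah$, we obtain
\[
|\widehat\psi(T,\xi)|\ge\left(c_1|C_\Gamma|c_0-Cc_0^2-o(1)\right)Ah,\qquad
|\xi|\le1/4,
\]
with $c_1,C>0$ independent of $c_0$ and $N$. For small $c_0$, it follows that
$\|\psi(T)\|_{H^\sigma}\gtrsim Ah=\log N$ for every $\sigma$. We conclude by
Lemma~\ref{lem:super}. \qed

\end{document}
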